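\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathptmx}

\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\Ome}{\Omega}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{fact}{Fact}
\numberwithin{equation}{section}

\begin{document}
\title{$f$-extremal domains in the hyperbolic plane\\ without moving planes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Espinar, Farina and Mazet. Suppose that a domain of $\h^2$ with $C^2$ boundary and connected complement carries a bounded positive solution of an overdetermined problem with non-increasing Lipschitz nonlinearity, and that the solution has a limit far from the boundary. Then the boundary has constant curvature and the solution shares the symmetries of the domain.

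The proof compares the solution with a single solution of an ordinary differential equation. It uses neither reflections nor the ideal boundary.
\end{abstract}

\section{Introduction}

One boundary condition is normally enough to determine a solution of an elliptic equation, so a domain on which two can be prescribed should have a very special shape. The standard example is the overdetermined elliptic problem (OEP)
\begin{equation}\label{eq:oep}
\begin{cases}
\Delta u+f(u)=0,\quad u>0&\text{in }\Ome,\\
u=0,\quad \partial_\nu u=\alpha&\text{on }\partial\Ome,
\end{cases}
\end{equation}
where $\nu$ is the outer unit normal and $\alpha\le0$ is a constant. Domains carrying a solution are called $f$-extremal. Serrin \cite{Se} showed by moving planes that the bounded ones in $\R^n$ are balls. For $f\equiv1$, Weinberger \cite{We} gave a second proof, based on a gradient estimate. For general domains, Berestycki, Caffarelli and Nirenberg \cite{BCN} proposed the following.

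\medskip
\textbf{BCN conjecture.} Up to passing to the complement, balls, halfspaces and round cylinders are the only smooth domains of $\R^n$ with connected complement on which \eqref{eq:oep} has a bounded solution.
\medskip

This fails in general \cite{Sic}, but Ros, Ruiz and Sicbaldi \cite{RRS} proved it, for $\alpha\neq0$, in planar domains with unbounded connected boundary.

We are concerned with the hyperbolic plane. Let $\Ome\subset\h^2$ be a domain (open and connected) with non-empty $C^2$ boundary $\Gamma$, and let $\delta=d(\cdot,\Gamma)$. To \eqref{eq:oep} we add the conditions
\begin{equation}\label{eq:inf}
u\text{ is bounded},\qquad u(x)\to C\ \text{ uniformly as }\delta(x)\to+\infty,
\end{equation}
the second being void if $\delta$ is bounded. Throughout the paper we assume that
\begin{align}
&f\text{ is Lipschitz, with constant }L,\tag{H1}\label{H1}\\
&f\text{ is non-increasing.}\tag{H2}\label{H2}
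\end{align}
Espinar, Farina and Mazet \cite[Theorem 5.4]{EFM} proved that, if $\h^2\setminus\overline\Ome$ is connected, then $\Gamma$ is a circle, a horocycle, an equidistant curve or a geodesic, and $u$ is invariant under the isometries preserving $\Ome$. We reprove this result, under the same hypotheses, as Theorem~\ref{th:main}. The symmetry results in higher dimension of \cite{EFM} are not discussed here.

The proof in \cite{EFM}, the only one we know of, first shows that $\Gamma$ has at most two points at infinity. This takes a reflection lemma from \cite{RRS} and a further reflection argument. Five cases then remain. Two are theorems of Espinar and Mao \cite{EM}, two are settled by moving planes and a refinement of Serrin's corner lemma, and the last by sliding.

None of these tools is needed below. An elementary lemma on curves selects a number $k\le\sup_\Gamma\kappa$, where $\kappa$ is the curvature of $\Gamma$. We solve the one-dimensional equation associated with a boundary of constant curvature $k$, with the Cauchy data of $u$. If the solution rises above $\sup u$, a gradient estimate gives $\sup_\Gamma\kappa<k$, which is absurd. So it does not, and then it yields a subsolution with the Cauchy data of $u$. By Hopf's lemma this subsolution is $u$.

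The ingredients have well-known sources. The lemma on curves adapts the theorem of Pestov and Ionin \cite{PI}, and its proof is the bisection argument presented by Petrunin and Zamora Barrera \cite{PZ}. The gradient estimate is in the tradition of Weinberger and Modica \cite{Mo}. Ruiz, Sicbaldi and Wu \cite{RSW} derived curvature bounds for unbounded $f$-extremal domains of $\R^n$ from an estimate of this kind. Closest to ours are the comparisons with radial profiles of Agostiniani, Borghini and Mazzieri \cite{ABM}, Espinar and Mar\'in \cite{EMar}, and Espinar, Gonz\'alez-Ib\'a\~nez and Mar\'in \cite{EGM}. These also bound the curvature of the boundary, for bounded domains and with profiles having the same maximum as $u$. Continuation from steep barriers appears in Andrews and Xiong \cite{AX}. Our contribution is the alternative just described, which joins these ideas. It needs the gradient estimate only for profiles that cross the whole range of $u$ with positive slope. Hence critical points of $u$ cause no difficulty, and no family of model solutions has to be constructed.

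Section~\ref{sec:geo} contains the lemma on curves, Section~\ref{sec:curv} the curvature estimate, and Section~\ref{sec:dim2} the classification.

\section{Preliminaries about curves in $\h^2$}\label{sec:geo}

\subsection{Distance functions}

For $o\in\h^2$, the function $\rho_o=\log\cosh d(o,\cdot)$ is smooth, non-negative and proper, and
\begin{equation}\label{eq:rho}
|\nabla\rho_o|\le1,\qquad 1\le\Delta\rho_o=1+\cosh^{-2}d(o,\cdot)\le2 .
\end{equation}

For $k\in\R$, let $J_k(s)=\cosh s-k\sinh s$ and let $[0,R_k)$ be the maximal interval on which $J_k>0$. Thus $R_k=+\infty$ if $k\le1$, and $\coth R_k=k$ otherwise. On this interval, $h_k=J_k'/J_k$ satisfies
\begin{equation}\label{eq:hk}
h_k'=1-h_k^2,\qquad h_k(0)=-k,\qquad \partial_kh_k=-J_k^{-2}<0,\qquad h_1\equiv-1 .
\end{equation}

Let $N=-\nu$ be the inner normal and let $\kappa$ be the geodesic curvature of $\Gamma$ with respect to $N$. A disk of radius $R$ has $\kappa=\coth R$. The normal map $(p,s)\mapsto\gamma_p(s)=\exp_p(sN(p))$ is $C^1$, with Jacobian $J_{\kappa(p)}(s)$. In a region where it is a diffeomorphism and $\delta(\gamma_p(s))=s$, the field $\nabla\delta=\gamma_p'(s)$ is $C^1$. So $\delta$ is $C^2$ there, and
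\begin{equation}\label{eq:lapd}
\Delta\delta(\gamma_p(s))=h_{\kappa(p)}(s).
\end{equation}
This applies in $\overline\Ome$ near every point of $\Gamma$.

\subsection{Osculating disks}

\begin{defn}
A geodesic disk $D\subset\Ome$ of radius $R$ is {\bf osculating} if $\kappa(p)=\coth R$ at some point $p\in\partial D\cap\Gamma$.
\end{defn}

\begin{lemma}\label{lem:PI}
If $\Gamma$ is connected, one of the following holds.
\begin{itemize}
\item[(A)] $\Ome$ contains an osculating disk.
\item[(B)] $k=\sup_\Gamma\kappa\le1$, the function $\delta$ is unbounded and $C^2$ in $\overline\Ome$, and $\Delta\delta\ge h_k(\delta)\ge-1$.
\end{itemize}
\end{lemma}

\begin{proof}
Assume that (A) fails. A \emph{foot} of $x\in\Ome$ is a point of $\Gamma$ nearest to $x$. Let $\phi_x$ be the restriction of $\cosh d(x,\cdot)$ to $\Gamma$, parametrized by arc-length. Its second derivative is jointly continuous in $x$ and the parameter. If $x=\gamma_p(s)$, then $\phi_x'(p)=0$ and $\phi_x''(p)=J_{\kappa(p)}(s)$.

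\begin{fact}
Let $(x_j)$ be a bounded sequence in $\Ome$, let $q_j$ be a foot of $x_j$, and let $p_j\neq q_j$ be another critical point of $\phi_{x_j}$. Then $(p_j)$ and $(q_j)$ cannot converge to the same point.
\end{fact}

Indeed, suppose that both tend to $p$. Along a subsequence, $x_j\to x=\gamma_p(s)$ with $s=\delta(x)$. By Rolle's theorem, $J_{\kappa(p)}(s)=\phi_x''(p)=0$. So $s>0$ and the disk $B(x,s)$ is osculating, contrary to our assumption.

For $p\in\Gamma$, put
\[
r(p)=\sup\{s:\delta(\gamma_p(s))=s\}\in(0,+\infty],\qquad \sigma_p=\gamma_p\big((0,r(p))\big).
\]
By the triangle inequality, the points of $\sigma_p$ have $p$ as their only foot. In particular the $\sigma_p$ are pairwise disjoint. We claim that $r\equiv+\infty$.

Suppose that $r(p)<+\infty$ and put $c(p)=\gamma_p(r(p))$. The points $\gamma_p(r(p)+1/j)$ have feet $q_j\ne p$. A subsequence of these converges to a foot $q$ of $c(p)$, and $q\neq p$ by the Fact. Having two feet, $c(p)$ lies on none of the segments $\sigma_{p'}$, and so $c(q)=c(p)$. Call the arc $\overline{\sigma_p}\cup\overline{\sigma_q}$ a \emph{chord} with vertex $c=c(p)$. It meets no $\sigma_{p'}$ with $p'\ne p,q$.

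Call a \emph{cap} a bounded Jordan domain $G\subset\Ome$ whose boundary consists of a chord and a compact arc $I\subset\Gamma$. Our chord bounds a cap. Indeed, since $\Gamma$ is connected, its closure in the sphere $\h^2\cup\{\infty\}$ is a Jordan curve. The chord cuts the side containing $\Ome$ into two Jordan domains, and $\infty$ is adherent to at most one of them.

Let $p'$ be the midpoint of $I$. The segment $\sigma_{p'}$ starts in $G$ and misses $\partial G$, so it stays in $G$. Hence $r(p')<+\infty$, and either $c(p')=c$ or $c(p')\in G$. In the first case, put $q'=p$. In the second, let $q'$ be another foot of $c(p')$. Then $q'\neq p,q$ because $c(q')\ne c$, so $\sigma_{q'}$ misses $\partial G$. As it ends in $G$, it lies in $G$, and $q'\in I$.

In both cases the chord from $p'$ to $q'$ bounds a cap $G'\subset G$ whose arc $I'\subset I$ is at most half as long as $I$. Iterating, we obtain chords whose vertices stay in $\overline G$ and whose two endpoints converge to the same point. This contradicts the Fact and proves the claim.

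Thus $p$ minimizes $\phi_{\gamma_p(s)}$ for every $s>0$. Therefore $J_{\kappa(p)}\ge0$ on $[0,+\infty)$, that is, $\kappa(p)\le1$. The normal map is then a bijection from $\Gamma\times[0,+\infty)$ onto $\overline\Ome$ with positive Jacobian, and (B) follows from \eqref{eq:hk} and \eqref{eq:lapd}.
\end{proof}

\section{Curvature of $f$-extremal domains}\label{sec:curv}

From now on, $u\in C^2(\Ome)$ solves \eqref{eq:oep}--\eqref{eq:inf}, and we write $a=-\alpha$ and $M=\sup u$. By boundary regularity, $u\in C^1(\overline\Ome)$ (see \cite[Chapter 9]{GT}). Laplacians of functions that are not $C^2$ are taken in the sense of distributions.

\subsection{Maximum principles}

We use the strong maximum principle and Hopf's lemma in the following form \cite[Theorem 8.19 and Lemma 3.4]{GT}.

\medskip
\noindent(SMP) \emph{Let $O$ be a domain whose boundary is $C^2$ near a point $p\in\partial O$. Let $z\in C^1(O)$ satisfy $z\ge0$ and $\Delta z\le Lz$. Assume that, near $p$, $z$ is $C^2$ in $O$ and $C^1$ in $\overline O$. If $z$ and its normal derivative vanish at $p$, then $z\equiv0$.}
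\medskip

The next lemma is a form of the principle of Omori \cite{Om} and Yau \cite{Ya}.

\begin{lemma}\label{lem:OY}
Let $w\in C^1(\Ome)\cap C(\overline\Ome)$ be bounded above, with $\Delta w$ continuous in $\Ome$ and $\sup_\Ome w>\sup_\Gamma w$. Then there are points $x_j\in\Ome$ such that
\[
w(x_j)\to\sup w,\qquad |\nabla w(x_j)|\to0,\qquad\limsup\Delta w(x_j)\le0 .
\]
\end{lemma}

\begin{proof}
Let $x_j$ maximize $w-\rho_o/j$ on $\overline\Ome$. Then $w(x_j)\to\sup w$, so $x_j\in\Ome$ for large $j$. By \eqref{eq:rho}, $|\nabla w(x_j)|\le1/j$. Also $\Delta w(x_j)\le2/j$, since otherwise $w-\rho_o/j$ would be strictly subharmonic near an interior maximum.
\end{proof}

Taking $w=u$ gives $f(M)\ge0$, so $f\ge0$ on $[0,M]$ by \eqref{H2}. Thus $u$ is superharmonic, and $a>0$ by (SMP). We redefine $f$ to be constant on $(-\infty,0]$ and on $[M,+\infty)$. Then \eqref{H1}, \eqref{H2} and $0\le f\le f(0)$ hold on all of $\R$.

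\begin{lemma}\label{lem:PL}
Assume alternative (B). Let $w\in C(\overline\Ome)$ be bounded and subharmonic in $\{w>0\}$. If $w^+=\max(w,0)$ vanishes on $\Gamma$ and tends to $0$ uniformly as $\delta\to+\infty$, then $w\le0$. Moreover, $M=C$.
\end{lemma}

\begin{proof}
Since $\Delta\delta\ge-1$, we have $\Delta e^{2\delta}\ge2\ge\Delta\rho_o$. So $w^++\eps(e^{2\delta}-\rho_o)$ is subharmonic for $\eps>0$. In the strip $\{\delta\le t\}$ it tends to $-\infty$ at infinity, hence it is at most $\sup_{\{\delta=t\}}w^++\eps e^{2t}$ there. Letting $\eps\to0$ and then $t\to+\infty$ gives $w\le0$.

Next, we have $\int(u\Delta\eta+f(u)\eta)=0$ for every test function $\eta$. Take congruent bump functions $\eta$ whose supports move infinitely far from $\Gamma$. In the limit we get $f(C)=0$. So $w=u-C$ is subharmonic where it is positive, and the first part gives $M\le C$. Clearly $C\le M$.
\end{proof}

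\subsection{A gradient bound}

Put $Q=\frac12|\nabla u|^2+\int_0^uf$, so that $\nabla Q=\nabla^2u(\nabla u)-(\Delta u)\nabla u$. Bochner's formula in $\h^2$ reads
\[
\operatorname{div}\big(\nabla^2w(\nabla w)-(\Delta w)\nabla w\big)=|\nabla^2w|^2-(\Delta w)^2-|\nabla w|^2 .
\]
By approximation, it holds in the sense of distributions for every $w$ of class $C^2$. So $\Delta Q$ is the continuous function
\begin{equation}\label{eq:bochner}
\Delta Q=|\nabla^2u|^2-f(u)^2-|\nabla u|^2=-2\det\nabla^2u-|\nabla u|^2 .
\end{equation}

\begin{lemma}\label{lem:grad}
$|\nabla u|$ is bounded.
\end{lemma}

\begin{proof}
This is Bernstein's argument. Let $x\in\Ome$ and let $0\le\eta\le1$ be a fixed radial cut-off function supported in $B(x,1)$, with $\eta(x)=1$. We use \eqref{eq:bochner}, the bound $|\nabla Q|\le(|\nabla^2u|+f(0))|\nabla u|$ and the inequality
\[
4\eta|\nabla\eta|\,|\nabla^2u|\,|\nabla u|\le\eta^2|\nabla^2u|^2+4|\nabla\eta|^2|\nabla u|^2 .
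\]
They give $\Delta(\eta^2Q)\ge-K(1+|\nabla u|^2)$ with $K$ independent of $x$. Since $f\ge0$, we also have $\Delta\big((M-u)^2+\rho_x\big)\ge2|\nabla u|^2+1$. Thus $\eta^2Q+K\big((M-u)^2+\rho_x\big)$ is subharmonic in $\Ome\cap B(x,1)$. Its boundary values give $Q(x)\le a^2/2+K(M^2+1)$.
\end{proof}

\subsection{Comparison with a profile}

\begin{defn}
The {\bf profile of curvature $k$} is the solution $U$ on $[0,R_k)$ of
\[
U''+h_kU'+f(U)=0,\qquad U(0)=0,\quad U'(0)=a .
\]
It {\bf overshoots} if, for some $T<R_k$, we have $U'>0$ on $[0,T]$ and $U(T)>M$.
\end{defn}

\begin{theorem}\label{th:curv}
If the profile of curvature $k$ overshoots, then $\sup_\Gamma\kappa<k$.
\end{theorem}

\begin{proof}
For $\eps>0$ and $b\ge a$, define $h$ and $U_b$ by
\begin{gather*}
h'=1+\eps-h^2,\qquad h(0)=\eps-k,\\
U_b''+hU_b'+f(U_b)=0,\qquad U_b(0)=0,\quad U_b'(0)=b .
\end{gather*}
By continuous dependence, we can fix $\eps>0$ so small that $h$ exists on $[0,T]$, $U_a'>0$ there, and $U_a(T)>M$. With $E(s)=\exp\int_0^sh$, we have
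\[
E(s)\,(U_b'-U_a')(s)=b-a+\int_0^sE\,\big(f(U_a)-f(U_b)\big).
\]
For $b>a$, the integral is non-negative by \eqref{H2} as long as $U_b'>U_a'$. Hence $U_b'\ge U_a'+(b-a)/E$ on all of $[0,T]$. So
\[
W_b=(U_b'\circ U_b^{-1})^2
\]
is defined and positive on $[0,M]$. It depends continuously on $b\geq a$ and tends uniformly to $+\infty$ with $b$. By Lemma~\ref{lem:grad}, the function
\[
S(b)=\sup_\Ome\big(|\nabla u|^2-W_b(u)\big)
\]
is finite and continuous on $[a,+\infty)$, and negative for large $b$.

\begin{fact}
$S(b)\neq0$ for every $b>a$.
\end{fact}

To see this, write $W=W_b$ and $\mu=(hU_b')\circ U_b^{-1}\in C^1([0,M])$. The equation for $U_b$ gives $W'=-2(f+\mu)$. Differentiating $\mu(U_b)=hU_b'$ and multiplying by $U_b'$, we get $\mu'W=(1+\eps-h^2)W-\mu(f+\mu)$, with $h$ evaluated at $U_b^{-1}$. As $h^2W=\mu^2$, this says
\begin{equation}\label{eq:mu}
(\mu'-1)W+\mu(f+2\mu)=\eps W .
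\end{equation}
The function $P=\frac12(|\nabla u|^2-W(u))$ differs from $Q+\int_0^u\mu$ by a constant. So, by \eqref{eq:bochner},
\begin{align*}
\nabla P&=\nabla^2u(\nabla u)+(f+\mu)\nabla u,\\
\Delta P&=-2\det\nabla^2u+(\mu'-1)|\nabla u|^2-\mu f,
\end{align*}
where $f$, $\mu$ and $\mu'$ are evaluated at $u$ and are bounded.

Suppose that $S(b)=0$. On $\Gamma$ we have $P=(a^2-b^2)/2<0$, so Lemma~\ref{lem:OY} applies to $P$. At the points $x_j$ it provides, $|\nabla u|^2=W(u)+o(1)$ stays away from $0$. In an orthonormal frame with $e_1=\nabla u/|\nabla u|$, the relations $\nabla P=o(1)$ and $\Delta u=-f$ give
\[
u_{11}=-(f+\mu)+o(1),\qquad u_{12}=o(1),\qquad u_{22}=\mu+o(1).
\]
Therefore, by \eqref{eq:mu},
\[
\Delta P(x_j)=2\mu(f+\mu)+(\mu'-1)W-\mu f+o(1)=\eps W+o(1).
\]
Since $\min W>0$, this contradicts $\limsup\Delta P(x_j)\le0$. The Fact is proved.

It follows that $S<0$ on $(a,+\infty)$, and so $S(a)\le0$. This means that $|\nabla(U_a^{-1}\circ u)|\le1$. Integrating along shortest segments to $\Gamma$, we obtain
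\[
z:=U_a(\delta)-u\ge0\qquad\text{in }\overline\Ome\cap\{\delta\le T\}.
\]
Suppose that $\kappa(p)>k-\eps$ at some $p\in\Gamma$. By \eqref{eq:lapd}, $\Delta\delta<h(\delta)$ near $p$, and there
\[
\Delta z<f(u)-f(U_a(\delta))\le Lz .
\]
But $z(p)=\partial_Nz(p)=0$, so (SMP) gives $z\equiv0$ near $p$, which contradicts the strict inequality. Hence $\kappa\le k-\eps$ on $\Gamma$.
\end{proof}

\section{Classification of $f$-extremal domains in $\h^2$}\label{sec:dim2}

\begin{theorem}[BCN conjecture in $\h^2$, \cite{EFM}]\label{th:main}
Let $f$ satisfy \eqref{H1} and \eqref{H2}. Let $\Ome\subset\h^2$ be a domain with non-empty $C^2$ boundary such that $\h^2\setminus\overline\Ome$ is connected, and let $u\in C^2(\Ome)$ solve \eqref{eq:oep}--\eqref{eq:inf}. Then $\partial\Ome$ has constant curvature, and $\Ome$ is one of the following:
\begin{itemize}
\item the inside or the outside of a geodesic circle;
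\item the inside or the outside of a horocycle;
\item one side of a complete geodesic or of a complete equidistant curve.
\end{itemize}
Moreover, $u$ is a function of the distance to $\partial\Ome$. In particular, it is invariant under every isometry preserving $\Ome$.
\end{theorem}

\begin{proof}
A component $\Gamma_0$ of $\Gamma$ is a properly embedded circle or line, so it separates the connected sets $\Ome$ and $\h^2\setminus\overline\Ome$. Every point of $\Gamma$ is adherent to both, hence lies on $\Gamma_0$. So $\Gamma$ is connected, $\Ome$ is one of its two sides, and Lemma~\ref{lem:PI} applies.

In case (A), let $D$ be a disk osculating at $p$ and let $k=\kappa(p)$, so that $D$ has radius $R_k$. In case (B), let $D=\Ome$, let $k=\sup_\Gamma\kappa$, and let $p$ be any point of $\Gamma$. In both cases $p\in\partial D\cap\Gamma$ and $k\le\sup_\Gamma\kappa$. Moreover, away from the center of the disk in case (A), the function $\delta_D=d(\cdot,\partial D)$ is $C^2$ in $\overline D$ and satisfies $\Delta\delta_D\ge h_k(\delta_D)$.

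By Theorem~\ref{th:curv}, the profile $U$ of curvature $k$ does not overshoot. Let $[0,T)$, with $0<T\le R_k$, be the maximal interval on which $U'>0$. Then $U\le M$ on $[0,T)$. Define $v$ on $\overline D$ by
\[
v=U(\delta_D)\ \text{ where }\delta_D<T,\qquad v=\lim_{s\uparrow T}U(s)\ \text{ elsewhere}.
\]

\begin{fact}
$v\in C^1(D)$ and $\Delta v+f(v)\ge0$ in $D$.
\end{fact}

Where $\delta_D<T$, we have $\Delta v=U''+U'\Delta\delta_D\ge-f(v)$. If $T<R_k$, then $U'(T)=0$, so $v$ is $C^{1,1}$ across $\{\delta_D=T\}$, and beyond this curve $\Delta v=0\ge-f(v)$. If $T=R_k<+\infty$, then $v$ is a bounded solution of $\Delta v=-f(v)$ in the punctured disk, and the singularity is removable. This proves the Fact.

By \eqref{H2}, $v-u$ is subharmonic where it is positive, and it is non-positive on $\partial D$. Hence $v\le u$. In case (A) this is the ordinary maximum principle. In case (B) it follows from Lemma~\ref{lem:PL}, since $v\le M=C$.

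Now $z=u-v\ge0$ satisfies $\Delta z\le f(v)-f(u)\le Lz$ in $D$, while $z(p)=0$ and $\partial_Nz(p)=a-a=0$. By (SMP), $u=v$ in $D$. In particular $u$ vanishes on $\partial D$, so $\partial D\subset\Gamma$ and $D=\Ome$ by connectedness. Thus $u$ is a function of $\delta$.

Finally, near $\Gamma$ we have $u=U(\delta)$, so that
\[
0=\Delta u+f(u)=U'(\delta)\big(\Delta\delta-h_k(\delta)\big).
\]
Letting $\delta\to0$ and using \eqref{eq:lapd}, we find $\kappa\equiv k$. So $\Gamma$ is a circle if $|k|>1$, a horocycle if $|k|=1$, and an equidistant curve or a geodesic if $|k|<1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABM} V. Agostiniani, S. Borghini and L. Mazzieri, \emph{On the Serrin problem for ring-shaped domains}, arXiv:2109.11255.

\bibitem{AX} B. Andrews and C. Xiong, \emph{Gradient estimates via two-point functions for elliptic equations on manifolds}, arXiv:1808.09615.

\bibitem{BCN} H. Berestycki, L. Caffarelli and L. Nirenberg, \emph{Monotonicity for elliptic equations in unbounded Lipschitz domains}, Comm. Pure Appl. Math. 50 (1997), 1089--1111.

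\bibitem{EFM} J. M. Espinar, A. Farina and L. Mazet, \emph{$f$-extremal domains in hyperbolic space}, arXiv:1511.02659.

\bibitem{EGM} J. M. Espinar, F. Gonz\'alez-Ib\'a\~nez and D. A. Mar\'in, \emph{Comparison methods for semilinear elliptic problems on Riemannian manifolds with a Ricci lower bound}, arXiv:2603.28479.

\bibitem{EM} J. M. Espinar and J. Mao, \emph{Extremal domains on Hadamard manifolds}, arXiv:1504.07453.

\bibitem{EMar} J. M. Espinar and D. A. Mar\'in, \emph{Extremal domains in $\mathbb S^2$: geometric and analytic methods}, arXiv:2410.23777.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{Mo} L. Modica, \emph{A gradient bound and a Liouville theorem for nonlinear Poisson equations}, Comm. Pure Appl. Math. 38 (1985), 679--684.

\bibitem{Om} H. Omori, \emph{Isometric immersions of Riemannian manifolds}, J. Math. Soc. Japan 19 (1967), 205--214.

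\bibitem{PI} G. Pestov and V. Ionin, \emph{On the largest possible circle imbedded in a given closed curve}, Dokl. Akad. Nauk SSSR 127 (1959), 1170--1172.

\bibitem{PZ} A. Petrunin and S. Zamora Barrera, \emph{Moon in a puddle and the four-vertex theorem}, arXiv:2107.08455.

\bibitem{RRS} A. Ros, D. Ruiz and P. Sicbaldi, \emph{A rigidity result for overdetermined elliptic problems in the plane}, Comm. Pure Appl. Math. 70 (2017), 1223--1252.

\bibitem{RSW} D. Ruiz, P. Sicbaldi and J. Wu, \emph{Modica type estimates and curvature results for overdetermined elliptic problems}, arXiv:2306.03658.

\bibitem{Se} J. Serrin, \emph{A symmetry problem in potential theory}, Arch. Rational Mech. Anal. 43 (1971), 304--318.

\bibitem{Sic} P. Sicbaldi, \emph{New extremal domains for the first eigenvalue of the Laplacian in flat tori}, Calc. Var. Partial Differential Equations 37 (2010), 329--344.

\bibitem{We} H. F. Weinberger, \emph{Remark on the preceding paper of Serrin}, Arch. Rational Mech. Anal. 43 (1971), 319--320.

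\bibitem{Ya} S.-T. Yau, \emph{Harmonic functions on complete Riemannian manifolds}, Comm. Pure Appl. Math. 28 (1975), 201--228.

\end{thebibliography}

\end{document}
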